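# On Short Witnesses for Selective Unboundedness of VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri proved that the generalized unboundedness problem for vector addition systems with states is ExpSpace-complete, and in PSpace when the dimension is fixed. We give a short and elementary proof. In dimension $n$, Rackoff's technique cuts a run at no more than $n$ positions. If every loop of a witness has first been repeated more than $n$ times, then some copy of each loop is not cut, and the pieces can be shortened independently. The proof needs no pseudo-runs, no approximated properties and no bound from integer programming. It imports only Savitch's theorem and Lipton's lower bound.

## 1 Introduction

**Selective unboundedness.** A vector addition system with states (VASS) is unbounded exactly when it can reach and fire a loop whose effect is nonnegative and nonzero [7]. Rackoff showed that a run of doubly exponential length suffices for this [12]. When one asks about a particular counter, a single loop is no longer enough, because the counter may grow only by consuming what an earlier loop has stored. Demri's *generalized unboundedness properties* describe such sequences of loops, with interval constraints on their effects. His main theorem [5, Theorem 4.5] states that checking them is ExpSpace-complete, and in PSpace in fixed dimension. From it he derives upper bounds for place boundedness, regularity, strong promptness and reversal-boundedness.

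**Earlier proofs.** Rackoff's technique follows a run until some counter is so large that a short continuation cannot exhaust it, and then ignores that counter. The difficulty is that this may happen inside a loop whose total effect has to be preserved. The increasing path formulae of Atig and Habermehl [1] do not cover Demri's properties, so he proceeds as follows.

He removes control states and passes to pseudo-runs, whose counters may be negative. He then introduces a five-parameter approximation of the property, which is inherited by suffixes. An induction with three cases, based on the Borosh–Treybig bound [3], shortens the pseudo-runs, and a separate lemma converts them back into runs.

Later work has widened the scope of the result. Blockelet and Schmitz [2] treat a branching-time logic over coverability graphs, again by extending Rackoff's induction. Leroux, Praveen and Sutre [10] allow linear relations between loops, drawing on Leroux's analysis of reversible reachability [9]. Sharper length bounds for coverability and boundedness appear in [8, 4].

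**Our contribution.**

1. We prove Demri's theorem in full, with the property as part of the input and all numbers in binary (Theorem 4.4).
2. We obtain an explicit bound on the length of actual runs of the VASS. Its exponent depends only on the dimension (Lemma 4.3).

The simplification comes from repeating the loops at the very start. The long run is cut at most $n$ times, so among $n+1$ copies of a loop one is intact, and we let that copy serve as the loop of the witness. Every piece of the run is then a walk in a finite graph, and a single lemma shortens them all. No induction hypothesis has to describe what remains of the property, and no negative value has to be repaired afterwards.

Several ingredients are borrowed.

- The thresholds and the decomposition into cycles are Rackoff's [12]. Fixing all thresholds in advance is also the idea behind Leroux's extractors [9].
- Repeating loops hierarchically is the standard argument for coverability graphs, and is used in [5, Lemma 3.6].
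- The closest antecedent of our choice of an intact copy is Case 3 in the proof of [5, Lemma 4.3], where one loop of a pseudo-run is doubled within the induction.
- Lemma 4.1 is a weak form of known bounds on small solutions [3]. Its use of the pigeonhole principle on partial sums follows the Steinitz-lemma argument of [6], with rounding in place of the Steinitz lemma.

## 2 Preliminaries

We write $[a,b]$ for the set of integers from $a$ to $b$. For $\vec x\in\mathbb Z^n$, we write $\|\vec x\|$ for the largest absolute value of an entry, and $\vec x(J)$ for the restriction of $\vec x$ to $J\subseteq[1,n]$.

**VASS.** A *VASS* $\mathcal V=(Q,n,\delta)$ has a finite nonempty set $Q$ of control states, $n\ge1$ counters, and a finite set $\delta\subseteq Q\times\mathbb Z^n\times Q$ of transitions. The vector of a transition is its *update*. A *configuration* is an element of $Q\times\mathbb N^n$.

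**Runs.** A *path* $\pi$ is a finite, possibly empty, sequence of consecutive transitions. Its length is $|\pi|$, and its *effect* $\Delta(\pi)$ is the sum of its updates. A *loop* is a path that ends in the control state where it starts. A path is *fireable* from $(q,\vec x)$ if it starts in $q$ and $\vec x+\Delta(\theta)\in\mathbb N^n$ for each of its prefixes $\theta$. The resulting sequence of configurations is a *run*.

**Sizes.** Numbers are written in binary unless stated otherwise. We let $\mathrm{scale}(\mathcal V)$ be the largest norm of an update, or $0$ if there is none.

We use two classical results.

**Theorem 2.1** (Lipton [11]). *The coverability problem is ExpSpace-hard: given a VASS and configurations $(q_0,\vec x_0)$ and $(q,\vec y)$, does some run lead from $(q_0,\vec x_0)$ to a configuration $(q,\vec y\,')$ with $\vec y\,'\ge\vec y$ componentwise?*

**Theorem 2.2** (Savitch [13]). *For every space-constructible $f(s)\ge\log s$, nondeterministic space $f(s)$ is contained in deterministic space $O(f(s)^2)$.*

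## 3 Generalized Unboundedness Properties

### 3.1 Witnesses

We recall the definition from [5, Section 3.2], phrased in terms of paths. A *generalized unboundedness property* is a sequence $\mathcal P=(\mathcal I_1,\dots,\mathcal I_K)$, $K\ge1$, of $n$-tuples of integer intervals. Each interval may be unbounded on either side. We let $\mathrm{scale}(\mathcal P)$ be the maximum of $1$ and the absolute values of the finite endpoints.

A *witness* for $\mathcal P$ from $(q_0,\vec x_0)$ is a path
$$\pi'_0\,\pi_1\,\pi'_1\,\pi_2\cdots\pi'_{K-1}\,\pi_K$$
that is fireable from $(q_0,\vec x_0)$ and satisfies, for all $l\in[1,K]$ and $j\in[1,n]$:

- **(P0)** $\pi_l$ is a loop;
- **(P1)** $\Delta(\pi_l)(j)\in\mathcal I_l(j)$;
- **(P2)** if $\Delta(\pi_l)(j)<0$, then $\Delta(\pi_{l'})(j)>0$ for some $l'<l$.

The *generalized unboundedness problem* asks, given $\mathcal V$, $(q_0,\vec x_0)$ and $\mathcal P$, whether a witness exists.

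From now on we fix an instance and set
$$N=\mathrm{card}(Q)+\mathrm{scale}(\mathcal V)+\mathrm{scale}(\mathcal P)+2K+n.$$
In particular, a transition changes each counter by at most $N$.

The *truncation* $\langle\vec z\rangle$ of $\vec z\in\mathbb Z^n$ is obtained by replacing the entries above $N$ with $N$ and those below $-N$ with $-N$. Since $N>\mathrm{scale}(\mathcal P)$, truncation preserves signs and membership in the intervals of $\mathcal P$. Hence **(P1) and (P2) depend only on the truncated effects** $\langle\Delta(\pi_l)\rangle$.

### 3.2 Repeating the loops

Condition (P2) ensures that all the loops can be repeated, provided the earlier ones are repeated much more often than the later ones.

**Lemma 3.1.** *If $\pi'_0\pi_1\cdots\pi'_{K-1}\pi_K$ is a witness, then there are $m_1,\dots,m_K>n$ such that*
$$\pi'_0\,\pi_1^{m_1}\,\pi'_1\,\pi_2^{m_2}\cdots\pi'_{K-1}\,\pi_K^{m_K}$$
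*is fireable from $(q_0,\vec x_0)$.*

*Proof.* Define $m_K,\dots,m_1$, in this order, by $m_l=n+1+N|\theta_l|$. Here $\theta_l=\pi'_l\pi_{l+1}^{m_{l+1}}\cdots\pi_K^{m_K}$ is what follows the last copy of $\pi_l$, and $\theta_K$ is empty. By (P0) we obtain a path.

Fix a counter $j$. If every loop has effect $0$ on $j$, then $j$ takes only values that it takes along the witness. Otherwise, let $\pi_l$ be the first loop with a nonzero effect on $j$. By (P2), this effect is positive. Up to the end of the first copy of $\pi_l$, the counter again takes only values that it takes along the witness. Each further copy starts from a higher value than the first, so it keeps $j$ nonnegative. After the last copy, the value of $j$ is at least $m_l\ge N|\theta_l|$, which suffices for $\theta_l$. ∎

## 4 ExpSpace Upper Bound

### 4.1 Shortening walks in a finite graph

We begin with a counting argument. A multiset of vectors is *zero-sum-free* if no nonempty sub-multiset has sum $\vec 0$.

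**Lemma 4.1.** *Let $D\ge1$ be an integer, and let $A$ be a finite zero-sum-free multiset of vectors in $\mathbb Z^n$. If the elements of $A$ and their sum all have norm at most $D$, then $A$ has fewer than $(2D+1)^{n(n+2)}$ elements.*

*Proof.* Assume that $A$ is nonempty and put $R=2D+1$, so that $A$ contains at most $R^n$ distinct vectors. Let $m_{\vec v}$ be the multiplicity of $\vec v$, and let $m$ be the largest multiplicity. For $k\in[0,m]$, let $A_k$ consist of $\lfloor k\,m_{\vec v}/m\rfloor$ copies of each $\vec v$. Then
$$A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=A.$$
Since $A$ is zero-sum-free, these $m+1$ multisets have pairwise distinct sums.

Each rounding loses less than one copy of a vector, so the sum of $A_k$ differs from $k/m$ times the sum of $A$ by at most $R^nD$ in norm. It therefore has norm at most $(R^n+1)D$. This leaves
$$2(R^n+1)D+1=R^{n+1}-R^n+R\le R^{n+1}$$
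possible values for each entry. Hence $m<R^{n(n+1)}$, and $A$ has at most $mR^n<R^{n(n+2)}$ elements. ∎

For $J\subseteq[1,n]$ and an integer $B\ge N$, let $G(J,B)$ be the directed graph with vertex set $Q\times[0,2B-1]^J$ and the following edges. For each transition $t=(q,\vec b,q')$, there is an edge labelled $t$ from $(q,\vec y)$ to $(q',\vec y+\vec b(J))$ whenever both are vertices. A walk in this graph spells a path of $\mathcal V$. The *effect* of the walk is the effect of that path on all $n$ counters.

**Lemma 4.2.** *For every walk in $G(J,B)$, there is a walk of length at most $B^{42n^3}$ with the same endpoints and the same truncated effect.*

*Proof.* Put $S=B^{3n}$. Then $S\ge N$, and the graph has at most $\mathrm{card}(Q)(2B)^n\le S$ vertices. Let $w$ be a shortest walk with the given endpoints and truncated effect, and let $\vec z=\Delta(w)$.

*Removing cycles.* In a walk with at least $S^2$ edges, consider the first $S$ blocks of $S$ consecutive edges. At most $S-1$ edges lead to a vertex not visited before, so some block contains no such edge. This block passes twice through some vertex, and thus contains a cycle of length between $1$ and $S$. Deleting that cycle changes neither the endpoints nor the set of visited vertices.

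Repeating this operation splits $w$ into a walk $w_0$ with $|w_0|<S^2$ and cycles $\gamma_1,\dots,\gamma_p$ of length between $1$ and $S$. Each cycle starts at a vertex of $w_0$. So any subfamily of the cycles can be inserted into $w_0$, giving a walk with the endpoints of $w$.

*Counting cycles.* Write $\langle\vec z\rangle-\vec z$ as a sum of signed unit vectors, using only one sign in each coordinate. Let $A$ be the multiset made of these unit vectors and of $\Delta(\gamma_1),\dots,\Delta(\gamma_p)$. Its sum is $\langle\vec z\rangle-\Delta(w_0)$. This sum and all the elements of $A$ have norm at most $NS^2\le S^3$.

Suppose that a nonempty sub-multiset $Z$ of $A$ has sum $\vec 0$. The chosen unit vectors cannot cancel each other, so $Z$ involves at least one cycle. Let $\vec u$ be the sum of the chosen unit vectors in $Z$, so that the cycles in $Z$ have total effect $-\vec u$. Inserting all the other cycles into $w_0$ gives a walk shorter than $w$, with effect $\vec z+\vec u$. Each entry of $\vec z+\vec u$ lies between the corresponding entries of $\vec z$ and $\langle\vec z\rangle$. Thus $\langle\vec z+\vec u\rangle=\langle\vec z\rangle$, which contradicts the choice of $w$.

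So $A$ is zero-sum-free, and Lemma 4.1 gives $p<(2S^3+1)^{n(n+2)}\le S^{12n^2}$. Therefore
$$|w|<S^2+pS\le S^{14n^2}=B^{42n^3}.\qquad∎$$

### 4.2 Bounding the length of witnesses

For $i\ge0$, put
$$B_i=N^{(44n^3)^i}\qquad\text{and}\qquad L_i=B_i^{42n^3}.$$
Both sequences are increasing, and
$$N\le B_i,\qquad N^2L_i\le B_{i+1}.\tag{1}$$

**Lemma 4.3.** *If there is a witness, then there is one of length at most $B_{n+1}=N^{(44n^3)^{n+1}}$.*

*Proof.* Let $\rho$ be the run given by Lemma 3.1, in which each loop $\pi_l$ is fired more than $n$ times in a row.

*Cutting the run.* Read $\rho$ from left to right while *watching* a set of counters, initially all of them. Whenever exactly $i$ counters are watched and one of them has value at least $B_i$, cut $\rho$ at the current position, stop watching that counter, and test again at the same position. This makes at most $n$ cuts.

*Selecting the loops.* For each $l$, there are more than $n$ copies of $\pi_l$, so one of them has no cut strictly inside it. Select such a copy and cut $\rho$ at both of its ends. The run now consists of at most $n+2K+1\le N$ nonempty pieces. Each selected copy is a single piece, unless it is empty.

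*Shortening the pieces.* The set $J$ of watched counters is the same for all the transitions of a piece. Let $i=\mathrm{card}(J)$. The counters in $J$ are below $B_i$ before each of these transitions, and hence below $B_i+N\le2B_i$ after it. So the piece projects to a walk in $G(J,B_i)$. By Lemma 4.2, we replace it with a walk of length at most $L_i$ that has the same endpoints and the same truncated effect.

The control states at the cuts are unchanged, so the replacements concatenate into a path $\pi$ starting in $q_0$. By (1), $|\pi|\le NL_n\le B_{n+1}$.

*The path $\pi$ is fireable.* Fix a counter $j$. The pieces in which $j$ is watched form an initial segment of the sequence of pieces. In these pieces, the value of $j$ is recorded in the vertices of the graph, and the replacements have the same endpoints. So along their replacements $j$ stays nonnegative, and at each cut it has the same value as in $\rho$.

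Suppose that we stop watching $j$ at some cut, at a moment when $i$ counters, including $j$, are watched. Its value there is at least $B_i$, in $\rho$ and hence also along $\pi$. Every later piece has at most $i-1$ watched counters. So the rest of $\pi$ has length at most $NL_{i-1}$, and it decreases $j$ by at most $N^2L_{i-1}\le B_i$. Thus $j$ stays nonnegative to the end.

*The property is preserved.* The $K$ selected copies have become loops that occur in $\pi$ in the right order and have the truncated effects of $\pi_1,\dots,\pi_K$. (An empty copy stays empty.) They therefore satisfy (P0), (P1) and (P2). The prefix of $\pi$ that ends with the last of them is a witness. ∎

The main theorem follows.

**Theorem 4.4** (Demri [5]). *(I) The generalized unboundedness problem for VASS is ExpSpace-complete. (II) For every fixed $n\ge1$, its restriction to VASS of dimension at most $n$ is in PSpace.*

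*Proof.* *Upper bounds.* A nondeterministic machine guesses a path of length at most $B_{n+1}$, one transition at a time, together with the positions where the $K$ loops start and end. It stores:

- the current configuration and the number of steps taken;
- the index $l$ and the configuration at which the current loop started, if it is inside a loop;
- the set of counters on which an earlier loop had a positive effect.

It rejects if a counter becomes negative, and it checks (P0), (P1) and (P2) at the end of each loop. It accepts once the $K$th loop has passed these checks. By Lemma 4.3, it has an accepting computation if and only if a witness exists.

Counter values never exceed $\|\vec x_0\|+NB_{n+1}$. On an input of size $s$, the machine therefore uses space
$$O\big(n\,(44n^3)^{n+1}\log(N+\|\vec x_0\|)+\log s\big).\tag{2}$$
We have $n\le s$ and $\log(N+\|\vec x_0\|)=O(s)$. So (2) is $2^{O(s\log s)}$ in general, and $O(s)$ when $n$ is bounded. Theorem 2.2 gives both upper bounds.

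*Lower bound.* Take an instance of coverability with target $(q,\vec y)$. Add a counter $n+1$, initially $0$ and unchanged by the existing transitions. Add a control state $q_f$ and the two transitions
$$(q,(-\vec y,0),q_f)\qquad\text{and}\qquad(q_f,(\vec 0,1),q_f).$$
Let $K=1$, let $\mathcal I_1(n+1)=[1,+\infty[$, and leave the other counters unconstrained. Every witness must fire the self-loop at $q_f$. Conversely, any run to $q_f$ followed by this self-loop gives a witness. So a witness exists if and only if $q_f$ is reachable, that is, if and only if $(q,\vec y)$ is coverable. Theorem 2.1 completes the proof. ∎

## 5 Other Applications

The exponent in Lemma 4.3 does not involve $K$, and the bound does not involve $\vec x_0$. If numbers are written in unary, then $N$ and $\|\vec x_0\|$ are polynomial in $s$, and (2) gives the following.

**Corollary 5.1.** *In fixed dimension and with numbers in unary, the generalized unboundedness problem is in nondeterministic logarithmic space.*

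Demri's applications are obtained by reductions to the generalized problem [5, Sections 3.3 and 5], which we do not repeat. The reduction for reversal-boundedness doubles the dimension and multiplies the number of control states by $2^n$, so it needs a finer estimate than the statement of Theorem 4.4. Bound (2) provides one, since it depends only logarithmically on the numbers of control states and transitions.

## 6 Concluding Remarks

The proof separates the two features of a generalized unboundedness property. Condition (P2) is needed only to supply more copies of each loop than there are cuts (Lemma 3.1). The interval constraints are handled entirely inside a finite graph (Lemma 4.2). The counters are then kept nonnegative by the same threshold argument as for coverability.

We have not optimized the constants. The exponent in Lemma 4.3 is $2^{O(n\log n)}$, as in Rackoff's bound for boundedness. For coverability it can be lowered to $2^{O(n)}$ [8]. Our argument does not give this improvement, because Lemma 4.2 raises the threshold to a power that grows with $n$ at every level.

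## References

[1] M. F. Atig and P. Habermehl. On Yen's path logic for Petri nets. In *RP 2009*, LNCS 5797, pp. 51–63.

[2] M. Blockelet and S. Schmitz. Model checking coverability graphs of vector addition systems. In *MFCS 2011*, LNCS 6907, pp. 108–119.

[3] I. Borosh and L. B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. *Proc. Amer. Math. Soc.* 55(2):299–304, 1976.

[4] W. Czerwiński, R. Guttenberg, Ł. Orlikowski, H. Sinclair-Banks and Y. Zheng. Exploring VASS parameterised by geometric dimension. In *ICALP 2026*, LIPIcs 374, article 177. arXiv:2602.15483.

[5] S. Demri. On selective unboundedness of VASS. In *INFINITY 2010*. arXiv:1011.0217. Journal version: *J. Comput. Syst. Sci.* 79(5):689–713, 2013. Statement numbers refer to the 2010 version.

[6] F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16(1), article 5, 2020.

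[7] R. M. Karp and R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3(2):147–195, 1969.

[8] M. Künnemann, F. Mazowiecki, L. Schütze, H. Sinclair-Banks and K. Węgrzycki. Coverability in VASS revisited: improving Rackoff's bound to obtain conditional optimality. In *ICALP 2023*. arXiv:2305.01581.

[9] J. Leroux. Vector addition system reversible reachability problem. *Log. Methods Comput. Sci.* 9(1:05), 2013.

[10] J. Leroux, M. Praveen and G. Sutre. A relational trace logic for vector addition systems with application to context-freeness. In *CONCUR 2013*, LNCS 8052, pp. 137–151.

[11] R. J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

[12] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6(2):223–231, 1978.

[13] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. Syst. Sci.* 4(2):177–192, 1970.
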